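\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathrm{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\G}{\mathcal{G}}

\title{Sharp Stability Bounds for Rotating and Charged Black Holes in de Sitter Space from R\'enyi Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the values of the R\'enyi non-extensive parameter $\lambda$ for which a thermodynamically stable Kerr-de Sitter black hole exists, in every dimension $D\geq4$ and for arbitrary rotation parameters. Electric charge is included in $D=4$. The black hole may exchange energy, angular momentum and charge with its surroundings. We obtain three sharp bounds: one for local stability, one for a free energy below that of the hot gas, and one for being the global minimum of the free energy. Neither rotation nor charge relaxes any of them. In four dimensions the first two are the conditions $\Lambda/\pi\lambda<0.0718$ and $\Lambda/\pi\lambda<0.0328$, previously known for Schwarzschild-de Sitter black holes only. The third is strictly stronger, with a critical value of $\Lambda/\pi\lambda$ between $1/52$ and $1/51$. It marks a triple point of the hot gas, the black hole and the Nariai state, beyond which the black holes previously regarded as globally stable are only metastable.
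\end{abstract}

\section{Introduction and Motivations}

The observed acceleration of the universe \cite{Riess,Perlmutter} is well described by a positive cosmological constant $\Lambda$. It is therefore natural to ask whether a black hole in de Sitter (dS) space can be in stable equilibrium with a heat bath. In Gibbs-Boltzmann statistics the Schwarzschild-de Sitter (Sch-dS) black hole cannot, because its heat capacity is negative. A scaling argument shows that rotation and charge do not help when they are free to fluctuate \cite{Dolan}. This contrasts with anti-de Sitter (AdS) space, where large black holes are stable and form from a hot gas through the Hawking-Page transition \cite{HP}.

The area law suggests treating the Bekenstein-Hawking entropy $S$ as a non-additive Tsallis entropy. Compatibility with the zeroth law \cite{BiroVan} then leads to the R\'enyi entropy \cite{BiroCzinner}
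\begin{equation}
S_\R=\frac1\lambda\ln(1+\lambda S). \label{renyi}
\end{equation}
For $\lambda>0$ this entropy makes asymptotically flat black holes behave much like those in AdS space. This has been shown for the Schwarzschild \cite{CI1}, Kerr \cite{CI2}, Reissner-Nordstr\"om \cite{Promsiri} and Kerr-Newman \cite{KN} solutions, and for static black holes in higher dimensions \cite{Higher}.

For $\Lambda>0$ the two parameters compete. Tannukij et al.\ \cite{Tannukij} found that a four-dimensional Sch-dS black hole can have positive heat capacity when $\epsilon=\Lambda/\pi\lambda<7-4\sqrt3$. They also found numerically that its free energy can be lower than that of the hot gas when $\epsilon<0.0328$. Later work treated the two horizons as one effective system \cite{Nakarachinda}, considered massive gravity \cite{dRGT}, and let $\lambda$ vary \cite{Anusonthi}. For the black hole horizon in Einstein gravity at fixed $\Lambda$ and $\lambda$, the bounds of Ref.~\cite{Tannukij} are, to our knowledge, still the best available. They leave two questions open. First, they concern static holes only, and a rotating or charged hole might be stable where no static one is. Second, the hot gas is not the only competing state, since a black hole can also grow until its horizon becomes degenerate.

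In the present work we answer both questions. Let $S_\N$ be the Bekenstein-Hawking entropy of the Nariai limit of the static black hole in $D$ dimensions, and define
\begin{equation}
\epsilon=\frac1{\lambda S_\N},
\end{equation}
which equals $\Lambda/\pi\lambda$ for $D=4$. Consider all Kerr-dS black holes in a dimension $D\geq4$, or all Kerr-Newman-dS black holes in $D=4$. We prove that there are constants $0<\epsilon_T<\epsilon_G<\epsilon_C$, depending only on $D$, with the following properties.
\begin{enumerate}
\item A locally stable black hole exists if and only if $\epsilon<\epsilon_C$.
\item A locally stable black hole with free energy below that of the hot gas exists if and only if $\epsilon<\epsilon_G$.
\item A non-degenerate black hole with free energy below that of the hot gas and of every other black hole in the family exists if and only if $\epsilon<\epsilon_T$.
\end{enumerate}
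The constants are given in Eqs.~\eqref{epsC}, \eqref{epsG} and \eqref{epsT}. Local stability is treated in Sec.~\ref{BHsec}, free energies in Sec.~\ref{FEsec}, and charge in Sec.~\ref{Qsec}. We conclude in Sec.~\ref{Csec}. The appendices contain two inequalities and the four-dimensional estimate of $\epsilon_T$.

\section{Rotating Black Holes in de Sitter Space}\label{BHsec}

Put $n=D-2$, $N=\lfloor(D-1)/2\rfloor$ and $n_0=n-N\geq1$. We measure lengths in units of the dS radius, so that $\Lambda=n(n+1)/2$, and write $S_{\rm dS}$ for the entropy of empty dS space. A Kerr-dS black hole \cite{GLPP} is labelled by its horizon radius $0<r_+<1$ and by real rotation parameters $a_1,\dots,a_N$. Its entropy, Hawking temperature, angular velocities, angular momenta and mass are \cite{GPP,DKKMT}
\begin{gather}
S=S_{\rm dS}\,r_+^{n-2N}\prod_i\frac{r_+^2+a_i^2}{1+a_i^2},\qquad
T=\frac{1-r_+^2}{4\pi r_+}\Big(n-\sum_i\frac{2a_i^2}{r_+^2+a_i^2}\Big)-\frac{1+r_+^2}{4\pi r_+},\nonumber\\
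\Omega_i=\frac{(1-r_+^2)a_i}{r_+^2+a_i^2},\qquad
J_i=\frac{(1-r_+^2)S}{2\pi r_+}\frac{a_i}{1+a_i^2},\qquad
M=\frac{(1-r_+^2)S}{4\pi r_+}\Big(n-\sum_i\frac{2a_i^2}{1+a_i^2}\Big). \label{raw}
\end{gather}
They obey $dM=TdS+\Omega\cdot dJ$. The family we consider consists of all parameters with $T\geq0$, and a hole with $T=0$ is called degenerate. As in Ref.~\cite{Tannukij}, all quantities refer to the black hole horizon, and $\Lambda$ and $\lambda>0$ are fixed. With the entropy \eqref{renyi}, the first law becomes
\begin{equation}
dM=T_\R\,dS_\R+\Omega\cdot dJ,\qquad T_\R=(1+\lambda S)T .
\end{equation}

In a bath with temperature $\bar T$ and angular velocities $\bar\Omega_i$, each member of the family has the off-shell free energy
\begin{equation}
\G=M-\bar TS_\R-\bar\Omega\cdot J, \label{offshell}
\end{equation}
and the hot gas has $\G=0$. A non-degenerate hole is a critical point of $\G$ when $\bar T=T_\R$ and $\bar\Omega=\Omega$. We call it \emph{locally stable} if the Hessian of $\G$ is positive definite there.

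\subsection{Bounds on the area and the mass}

The expressions \eqref{raw} simplify in the variables $\eta>0$ and $\alpha_i\in(-\pi,\pi)$ defined by
\[
r_+=e^{-\eta},\qquad a_i=r_+\tan(\alpha_i/2).
\]
We abbreviate $c=\cosh\eta$, $s=\sinh\eta$, $\tau=\tanh\eta$ and
\begin{equation}
v_i=c+s\cos\alpha_i,\qquad m=n_0+\sum_i\cos\alpha_i\leq n,\qquad \theta=m\tau-1 .
\end{equation}
Then $S=S_{\rm dS}e^{-U}$, where
\begin{equation}
U=n_0\eta+\sum_i\ln v_i,\qquad
U'\equiv\frac{\partial U}{\partial\eta}=m+\sum_i\frac{s\sin^2\alpha_i}{v_i}=n-\sum_i\frac{2a_i^2}{1+a_i^2}. \label{U}
\end{equation}
The other quantities become
\begin{gather}
T=\frac{ms-c}{2\pi}=\frac{c\,\theta}{2\pi},\qquad \Omega_i=s\sin\alpha_i,\qquad J_i=\frac{S\Omega_i}{2\pi v_i},\nonumber\\
M=\frac{S}{2\pi}\,sU',\qquad H\equiv M-\Omega\cdot J=\frac{S}{2\pi}\,ms. \label{nice}
\end{gather}
Thus $T\geq0$ means $\theta\geq0$, which requires $m>1$.

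A static hole has $m=n$ and $U=n\eta$. Its Nariai limit is at $\coth\eta=n$, with radius $r_\N$ and mass $M_\N$. We mark static quantities by a subscript $0$. In terms of $x=r_+/r_\N\in(0,1]$,
\begin{equation}
S_0=S_\N x^n,\qquad M_0=M_\N h(x),\qquad h(x)=\tfrac12x^{n-1}\left[n+1-(n-1)x^2\right]. \label{static}
\end{equation}

To compare rotating and static holes, note that $\partial_\eta^2\ln v_i=\sin^2\alpha_i/v_i^2$. Taylor's formula at $\eta=0$ then gives
\begin{equation}
U=m\eta+\sum_i\sin^2\alpha_i\int_0^\eta\frac{\eta-\eta'}{v_i(\eta')^2}\,d\eta'\;\geq\; m\eta . \label{taylor}
\end{equation}
For fixed $y>0$, the function $z\artanh(y/z)$ decreases with $z>y$. Therefore
\begin{equation}
U\geq m\artanh\frac{1+\theta}{m}\geq n\artanh\frac{1+\theta}{n}. \label{area}
\end{equation}
The right side is the static value of $U$. Hence \emph{at given $\theta$ the static hole has the largest area}. In particular $S\leq S_\N$ throughout the family, with strict inequality when $T>0$.

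Next, $U$ is convex in $\eta$ and vanishes at $\eta=0$, so $U\leq\eta U'$. We also have $0<U'\leq n$, with $U'=n$ only for static holes. Convexity of $\sinh$ gives $n\sinh(U/n)\leq n\sinh(\eta U'/n)\leq U'\sinh\eta$. This is the Penrose-type inequality
\begin{equation}
M\geq M_0(S), \label{penrose}
\end{equation}
where $M_0(S)$ is the mass of the static hole of the same area. Equality holds only for static holes.

\subsection{Local stability}

At a critical point, the Hessian of $\G$ is the quadratic form $dT_\R\,dS_\R+d\Omega\cdot dJ$. Call a hole \emph{generic} if no $|a_i|$ equals $r_+$ or $1$. Generic holes are dense and local stability is an open condition, so it suffices to study them.

For a generic hole, $\eta$ and the $\Omega_i$ are local coordinates. Differentiating Eqs.~\eqref{U} and \eqref{nice} with the help of $s\cos\alpha_i\,d\alpha_i=d\Omega_i-c\sin\alpha_i\,d\eta$, we find
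\begin{gather}
2\pi\,dT=(cK-s)\,d\eta-\sum_i\tan\alpha_i\,d\Omega_i,\qquad
\frac{dS}{S}=-K\,d\eta+\sum_i\frac{\tan\alpha_i}{v_i}\,d\Omega_i,\nonumber\\
dv_i=\frac{v_i}{\cos\alpha_i}\,d\eta-\tan\alpha_i\,d\Omega_i, \label{diffs}
\end{gather}
where
\begin{equation}
K=m+\sum_i\frac{\sin^2\alpha_i}{\cos\alpha_i}=n_0+\sum_i\frac{r_+^2+a_i^2}{r_+^2-a_i^2}. \label{K}
\end{equation}
If $K=0$, the Hessian vanishes on the direction $d\Omega=0$, and the hole is not locally stable. If $K\neq0$, we can use $S$ and the $\Omega_i$ as coordinates. The mixed terms then cancel because $dH=TdS-J\cdot d\Omega$, and we obtain
\begin{equation}
dT_\R\,dS_\R+d\Omega\cdot dJ=\frac TS\left(\frac{\lambda S}{1+\lambda S}-\frac1R\right)dS^2+\sum_{i,j}I_{ij}\,d\Omega_i\,d\Omega_j . \label{hessian}
\end{equation}
Here $-RS$ is the Gibbs-Boltzmann heat capacity at fixed $\Omega$, and $I_{ij}=(\partial J_i/\partial\Omega_j)_S$ is the isentropic moment of inertia. From Eq.~\eqref{diffs},
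\begin{equation}
\frac1R=\frac{1-\tau/K}{\theta},\qquad
I_{ij}=\frac{Sc}{2\pi v_iv_j}\left[\Big(1+\frac{\tau}{\cos\alpha_i}\Big)\delta_{ij}-\frac\tau K\tan\alpha_i\tan\alpha_j\right]. \label{RI}
\end{equation}
The splitting into these two response functions, and the formulas \eqref{RI}, are the continuation to $\Lambda>0$ of Dolan's results for Kerr-AdS black holes \cite{Dolan}. A difference from the AdS case is that $|a_i|$ may now exceed the curvature radius.

The signature of $I$ can be found for arbitrary spins. Let $\Delta$ be the diagonal matrix with entries $1+\tau/\cos\alpha_i$, and let $t$ be the column with entries $\tan\alpha_i$. The number $k$ of negative entries of $\Delta$ is the number of indices with $r_+<|a_i|<1$. The two Schur complements of
\[
\begin{pmatrix}\Delta&t\\ t^{\sf T}&K/\tau\end{pmatrix}
\]
are the square bracket in Eq.~\eqref{RI} and the number $P/\tau$, where
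\begin{equation}
P=K-\tau\sum_i\frac{\sin^2\alpha_i}{\cos\alpha_i(\cos\alpha_i+\tau)}=n_0+\sum_i\frac{1+a_i^2}{1-a_i^2}. \label{P}
\end{equation}
So $I$ is singular exactly when $P=0$. Otherwise, counting negative eigenvalues in both ways shows that $I$ has $k+[P<0]-[K<0]$ of them, where a bracket is $1$ if its condition holds and $0$ if not. A generic hole is therefore locally stable if and only if
\begin{equation}
\big(k=0,\ KP>0\big)\ \text{ or }\ \big(k=1,\ K<0<P\big), \label{cond1}
\end{equation}
and
\begin{equation}
\frac{\lambda S}{1+\lambda S}>\frac1R . \label{cond2}
\end{equation}

\subsection{The bound on the non-extensive parameter}

A static hole has $k=0$, $K=P=n$ and $R_0=n(1-x^2)/(1+x^2)$. Condition \eqref{cond1} always holds, and Eq.~\eqref{cond2} reads
\begin{equation}
\epsilon<\psi(x)\equiv x^n(R_0-1)=x^n\,\frac{n-1-(n+1)x^2}{1+x^2}.
\end{equation}
The derivative $\psi'$ has the sign of $n-1-6x^2-(n+1)x^4$. Hence $\psi$ has a single maximum on $(0,1)$, with value
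\begin{equation}
\epsilon_C=\frac{4\,y_*^{\,n/2+1}}{(1+y_*)^2},\qquad y_*=\frac{\sqrt{n^2+8}-3}{n+1}. \label{epsC}
\end{equation}
This is $7-4\sqrt3$ for $D=4$, and it tends to $e^{-2}$ as $D\to\infty$. Since $dT_\R/dx$ has the sign of $\psi-\epsilon$, the static temperature increases on a single interval of radii when $\epsilon<\epsilon_C$. It is strictly decreasing when $\epsilon\geq\epsilon_C$.

We now show that rotation cannot relax this bound. For $z>1$ and $0\leq R<z$, define
\begin{equation}
\sigma_z(R)=z\artanh\frac1z+z\artanh\frac Rz=\sum_{j\geq0}\frac{1+R^{2j+1}}{(2j+1)\,z^{2j}}. \label{sigma}
\end{equation}
This function is increasing and convex in $R$, and decreasing in $z$. The addition formula for $\tanh$ gives
\begin{equation}
m\eta=\sigma_m(R_1),\qquad R_1\equiv\frac{\theta}{1-\tau/m}<m. \label{R1}
\end{equation}
In particular, a static hole has $U=\sigma_n(R_0)$. We claim that every generic locally stable hole satisfies
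\begin{equation}
1<R<n,\qquad U\geq\sigma_n(R). \label{key}
\end{equation}

Suppose first that $K<0$ or $K\geq m$. Then $\tau/K\leq\tau/m$, so $0<R\leq R_1$, and Eq.~\eqref{cond2} forces $R>1$. By Eqs.~\eqref{taylor} and \eqref{R1},
\[
U\geq\sigma_m(R_1)\geq\sigma_m(R)\geq\sigma_n(R).
\]

The remaining case, $0<K<m$, occurs only when some $|a_i|>1$. It cannot be discarded. For example, if $D\geq6$, $a_1\to\infty$ and the other spins vanish, then $K$, $P$ and $m$ all tend to $n-2$, and Eq.~\eqref{cond1} holds. In this case the rotation raises $R$ above $R_1$. We show in Appendix~\ref{AppA} that the accompanying loss of area is always large enough for Eq.~\eqref{key} to hold.

Equation~\eqref{key} says that the static hole with $R_0=R$ has at least the area of the rotating one. It then satisfies Eq.~\eqref{cond2} as well. We conclude that \emph{a locally stable Kerr-dS black hole exists if and only if $\epsilon<\epsilon_C$}.

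\section{Free Energies}\label{FEsec}

\subsection{Comparison with the hot gas}

A hole in equilibrium with the bath has the free energy
\begin{equation}
G=H-T_\R S_\R=H\left(1-\frac{p}{p_\R(\lambda S)}\right), \label{Gon}
\end{equation}
where $H>0$ and
\begin{equation}
p=\frac{TS}{H}=\frac{\theta}{1+\theta},\qquad p_\R(u)=\frac{u}{(1+u)\ln(1+u)} .
\end{equation}
The function $p_\R(\lambda S)$ equals $d\ln S_\R/d\ln S$. It decreases strictly from $1$ to $0$, because $(1/p_\R)'=[u-\ln(1+u)]/u^2>0$.

Thus $G<0$ exactly when $p>p_\R(\lambda S)$. By Eq.~\eqref{area}, the static hole with the same $\theta$ has the same $p$ and at least the same area. If any hole has $G<0$, so does a static one.

For static holes,
\[
p_0(x)=\frac{xh'(x)}{nh(x)}=\frac{(n^2-1)(1-x^2)}{n\,[\,n+1-(n-1)x^2\,]}.
\]
Let $u$ be the solution of $p_\R(u)=p_0(x)$. Then $G<0$ exactly when $\epsilon<x^n/u$. This ratio tends to zero as $x\to0$ and as $x\to1$, so it has a maximum. Solving for $x$ in terms of $u$, we can write the maximum as
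\begin{equation}
\epsilon_G=\max_{u:\ np_\R(u)<n-1}\ \frac1u\left[\frac{(n+1)\big(n-1-np_\R(u)\big)}{(n-1)\big(n+1-np_\R(u)\big)}\right]^{n/2}. \label{epsG}
\end{equation}

Along the static family, $G\to0$ as $x\to0$ and $dG=-S_\R\,dT_\R$. If $G$ is negative somewhere, there is therefore a radius at which both $G<0$ and $dG/dx<0$. The hole of that radius is locally stable. Hence \emph{a locally stable Kerr-dS black hole with $G<0$ exists if and only if $\epsilon<\epsilon_G$}. For $D=4$, $\epsilon_G$ is the constant evaluated as $0.0328$ in Ref.~\cite{Tannukij}.

For $\epsilon\geq\epsilon_C$ the static temperature is strictly decreasing, so $G>0$ at every radius. At $\epsilon=\epsilon_G$ some static hole has $G=0$. It follows that $\epsilon_G<\epsilon_C$.

\subsection{Comparison with all other black holes}

Negative $G$ does not make a black hole the preferred state. Reference~\cite{Tannukij} already notes that a large hole colder than the bath keeps growing until its temperature vanishes. That end state is not a critical point of $\G$, so it is missed when only equilibrium configurations are compared. The Nariai state has been included as a competing phase in Gibbs-Boltzmann statistics, both off shell \cite{Myung} and in a cavity \cite{BJ,LZ}. Here we include it together with all the rotating holes.

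We call a non-degenerate hole \emph{absolutely stable} if, in its own bath, its $\G$ is strictly lower than that of the hot gas and of every other member of the family.

Let us first compare a static hole with the Nariai state. The inequality $M_0/S_\R(S_0)<M_\N/S_\R(S_\N)$ is equivalent to
\begin{equation}
h(x)<\frac{\ln(1+x^n/\epsilon)}{\ln(1+1/\epsilon)}. \label{chord}
\end{equation}
Fix $0<x<1$, so that $x^n<h(x)<1$. Since $p_\R$ is decreasing, the right side of Eq.~\eqref{chord} decreases strictly from $1$ to $x^n$ as $\epsilon$ runs from $0$ to $\infty$. The inequality therefore holds exactly for $\epsilon<\epsilon_*(x)$, where $\epsilon_*(x)$ is the unique value that turns it into an equality.

For any fixed $\epsilon$, the inequality fails near $x=0$, where $h\sim x^{n-1}$. It also fails near $x=1$, because $h'(1)=0$. So the continuous function $\epsilon_*$ tends to zero at both ends, and we can define
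\begin{equation}
\epsilon_T=\max_{0<x<1}\epsilon_*(x). \label{epsT}
\end{equation}

Suppose that $\epsilon<\epsilon_T$. Take $\bar\Omega=0$, and choose $\bar T$ strictly between $\min_x(M_0/S_\R)$ and $M_\N/S_\R(S_\N)$. On the static family, $\G$ then vanishes at $x=0$, is positive at $x=1$, and is negative somewhere. Its minimum is attained at an interior point, where $T_\R-\bar T$ changes sign from negative to positive. Such a point is unique and lies on the locally stable branch. By Eq.~\eqref{penrose}, every rotating hole has a larger $\G$ than the static hole of the same area. The minimizer is therefore absolutely stable.

Conversely, let $X$ be an absolutely stable hole with arbitrary spins. Let $Y$ be the degenerate hole with the same angles $\alpha_i$, which has $\coth\eta_Y=m$ and $S_X<S_Y\leq S_\N$. Put
\[
H_X(Y)=M_Y-\Omega_X\cdot J_Y,\qquad x_0=(S_X/S_Y)^{1/n}\in(0,1).
\]
In Appendix~\ref{AppB} we prove that
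\begin{equation}
\frac{H_X(Y)}{H_X}\leq\frac1{h(x_0)}, \label{competitor}
\end{equation}
where $H_X=M_X-\Omega_X\cdot J_X$. In words, the relative cost of growing to the degenerate state is at most what it is for a static hole with the same ratio of areas.

Absolute stability gives two inequalities,
\[
\bar T>\frac{H_X}{S_\R(S_X)},\qquad H_X(Y)-H_X>\bar T\left[S_\R(S_Y)-S_\R(S_X)\right].
\]
Combining them, we obtain
\begin{equation}
\frac{H_X(Y)}{H_X}>\frac{\ln(1+\lambda S_Y)}{\ln(1+x_0^n\lambda S_Y)}\geq\frac{\ln(1+1/\epsilon)}{\ln(1+x_0^n/\epsilon)}. \label{chain}
\end{equation}
The last step holds because the middle ratio decreases with $\lambda S_Y$, and $\lambda S_Y\leq1/\epsilon$. Equations~\eqref{competitor} and \eqref{chain} show that $x_0$ satisfies Eq.~\eqref{chord}. Hence \emph{an absolutely stable Kerr-dS black hole exists if and only if $\epsilon<\epsilon_T$}.

Degenerate holes are limits of non-degenerate ones. Removing them from the family could therefore change this conclusion only at the single value $\epsilon=\epsilon_T$.

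The new bound is strictly stronger than the Hawking-Page bound. Along the static family, $d\ln(M_0/S_\R)/d\ln S=p_0-p_\R$. For $\epsilon\geq\epsilon_G$ this is non-positive with at most isolated zeros, so $M_0/S_\R$ is strictly decreasing. At $\epsilon=\epsilon_T$, however, $M_0/S_\R$ takes the same value at an interior point and at $x=1$. Thus
\begin{equation}
0<\epsilon_T<\epsilon_G<\epsilon_C .
\end{equation}

At $\epsilon=\epsilon_T$, $\bar\Omega=0$ and $\bar T=M_\N/S_\R(S_\N)$, the hot gas, a static black hole and the Nariai state all have $\G=0$, and no state has less. This is a triple point. For $\epsilon_T<\epsilon<\epsilon_G$, the ratio $M_0/S_\R$ is smallest at $x=1$. Every static hole with negative free energy then has a higher free energy than the Nariai state. In four dimensions, Appendix~\ref{AppC} gives
\begin{equation}
\frac1{52}<\epsilon_T<\frac1{51}. \label{numT}
\end{equation}

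\section{Charged Black Holes in Four Dimensions}\label{Qsec}

We now take $D=4$, set Newton's constant to one, and add a charge parameter $q$. The horizon is a root of $(r^2+a^2)(1-r^2)-2\mathsf{m}r+q^2$, and the Kerr-Newman-dS quantities are \cite{CCK,DKKMT}
\[
M=\frac{\mathsf m}{(1+a^2)^2},\qquad J=aM,\qquad Q=\frac{q}{1+a^2},\qquad\Phi=\frac{qr_+}{r_+^2+a^2}.
\]
The formulas for $S$ and $\Omega$ are unchanged. With $m=1+\cos\alpha\leq2$ and $\phi=2\Phi^2/m$, we have
\begin{equation}
2\pi T=ms-c-\tfrac12\phi e^\eta,\qquad H\equiv M-\Omega J-\Phi Q=\frac{S}{2\pi}\,mf,\qquad f=s-\tfrac12\phi e^\eta. \label{KNq}
\end{equation}
The bath now also fixes a potential $\bar\Phi$, and $-\bar\Phi Q$ is added to $\G$.

If $T\geq0$, then $f\geq c-(m-1)s>0$ and $\theta\geq0$. So $H>0$, and $S\leq S_\N$ still follows from Eq.~\eqref{area}, strictly if $T>0$.

Put $\rho^2=S/\pi$, so that $M_0=\rho(1-\rho^2)/2$. The variables $(\rho,J,Q)$ are coordinates on the family, and the mass formula of Ref.~\cite{CCK}, continued to $\Lambda>0$, reads
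\begin{equation}
M^2=\Big(M_0+\frac{Q^2}{2\rho}\Big)^2+\frac{1-\rho^2}{\rho^2}J^2 .
\end{equation}
It shows that Eq.~\eqref{penrose} holds, with equality only for $J=Q=0$. It also shows that $M$ has a positive definite Hessian in $(J,Q)$ at fixed $S$. Local stability therefore reduces to Eq.~\eqref{cond2}, with $R$ computed at fixed $\Omega$ and $\Phi$.

Minimizing $M-\Omega J-\Phi Q$ over $J$ and then over $Q$ gives
\begin{equation}
H=\chi M_0-\frac{\Phi^2\rho}{2\chi},\qquad\chi=\Big(1-\frac{\Omega^2\rho^2}{1-\rho^2}\Big)^{1/2}.
\end{equation}
Compare this with the static neutral hole of the same area. With primes denoting $\partial/\partial\rho$,
\begin{equation}
\frac{H}{M_0}=\chi-\frac{\Phi^2}{\chi(1-\rho^2)},\qquad
\frac{T}{T_0}=\chi+\chi'\frac{M_0}{M_0'}-\frac{\Phi^2}{2}\frac{(\rho/\chi)'}{M_0'} .
\end{equation}
For $\rho^2<1/3$ and $\chi>0$, each of $1/\chi$, $-\chi'$, $(\rho/\chi)'$, $1/M_0'$ and $M_0/M_0'$ is non-negative and non-decreasing. Both ratios are therefore non-increasing in $\rho$, which means that
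\[
p\leq p_0,\qquad \frac1R\geq\frac1{R_0}
\]
at equal area. By Eqs.~\eqref{cond2} and \eqref{Gon}, local stability again requires $\epsilon<\epsilon_C$, and $G<0$ again requires $\epsilon<\epsilon_G$.

Appendix~\ref{AppB} shows that Eq.~\eqref{competitor} also holds with charge, so absolute stability requires $\epsilon<\epsilon_T$. Conversely, the static neutral holes found above keep their stability properties in a bath with $\bar\Phi=0$. All three bounds thus hold unchanged for the full Kerr-Newman-dS family.

\section{Conclusions}\label{Csec}

We have determined when R\'enyi statistics admits a stable Kerr-dS black hole, in every dimension and with no restriction on the spins, and likewise a stable Kerr-Newman-dS black hole in four dimensions. Local stability, a free energy below that of the hot gas, and absolute stability are possible exactly for $\epsilon<\epsilon_C$, $\epsilon<\epsilon_G$ and $\epsilon<\epsilon_T$, respectively. Each bound is already reached by static neutral holes.

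In four dimensions, the two bounds of Ref.~\cite{Tannukij} therefore apply to the whole Kerr-Newman-dS family. The second of them, however, does not guarantee that the black hole is the preferred state. For that, the lower bound on $\pi\lambda/\Lambda$ must be raised from about $30.5$ to a value between $51$ and $52$.

These results concern the grand canonical thermodynamics of the black hole horizon, with the standard mass \eqref{raw}. They do not cover ensembles with fixed $J$ or $Q$, exchange of heat with the cosmological horizon, or competing solutions outside these families. They also do not imply dynamical stability, which is expected to fail for rapidly rotating holes in $D\geq6$ \cite{EM}.

\appendix
\section*{Appendix}

\section{Rotation Parameters Beyond the de Sitter Radius}\label{AppA}

We prove Eq.~\eqref{key} for a generic locally stable hole with $0<K<m$. By Eq.~\eqref{cond1}, $k=0$ and $P>0$. Each index therefore has either $\cos\alpha_i>0$ or $\xi_i\equiv-\cos\alpha_i\in(\tau,1)$. Let $\mathcal L$ be the set of indices of the second kind, and put
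\[
V=\sum_{\mathcal L}\sin^2\alpha_i,\qquad\Gamma=\sum_{\mathcal L}\frac{\sin^2\alpha_i}{\xi_i},\qquad Z=\frac mK-1>0 .
\]
Equation~\eqref{K} gives $\Gamma\geq m-K>0$, so $\mathcal L$ is not empty. Hence $1/\tau<m<n-1-\tau$, which forces $n\geq4$.

All terms of the sum in Eq.~\eqref{P} are non-negative, so $P>0$ implies
\begin{equation}
K>\tau\sum_{\mathcal L}\frac{\sin^2\alpha_i}{\xi_i(\xi_i-\tau)}. \label{Kbig}
\end{equation}
We use this inequality twice. First, $\xi_i-\tau<1-\tau$ gives $K(1-\tau)>\tau(m-K)$. Thus
\begin{equation}
\frac\tau K<\frac1m,\qquad Z<Z_1\equiv\frac{1-\tau}{\tau}. \label{Zmax}
\end{equation}
In particular $R>0$, and Eq.~\eqref{cond2} then gives $R>1$. Second, the Cauchy-Schwarz inequality gives
\[
\Gamma^2\leq\sum_{\mathcal L}\frac{\sin^2\alpha_i}{\xi_i(\xi_i-\tau)}\;\sum_{\mathcal L}\frac{(\xi_i-\tau)\sin^2\alpha_i}{\xi_i}\leq\frac K\tau\,(V-\tau\Gamma).
\]
Hence $V\geq\tau\Gamma(\Gamma+K)/K\geq m\tau Z$.

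We next bound the loss of area. For $i\in\mathcal L$ and $0\leq\eta'\leq\eta$,
\[
v_i(\eta')\leq\cosh\eta'-\tau\sinh\eta'=\frac{\cosh(\eta-\eta')}{c}.
\]
The corresponding integral in Eq.~\eqref{taylor} is therefore at least
\[
c^2\int_0^\eta\frac{y\,dy}{\cosh^2y}\geq c^2\int_0^\eta\frac{\tanh y\,dy}{\cosh^2y}=\frac{s^2}2 .
\]
Together with the bound on $V$, this yields
\begin{equation}
U\geq m\eta+\tfrac12\,m\tau\,s^2Z. \label{loss}
\end{equation}

We now bound the gain in $R$. At fixed $m$ and $\tau$, regard $R=\theta/[1-\tau(1+Z)/m]$ as a function of $Z\in[0,Z_1]$. It is convex and increases from $R_1$ to $m\theta/(m-1)<m$. So $R<n$, and $\sigma_m(R)-m\eta$ is a convex function of $Z$ that vanishes at $Z=0$. Its value at $Z=Z_1$ is
\[
\frac m2\ln\left[1+\frac{2\theta}{m(m-1)(1+\tau)}\right]\leq\frac{\theta}{(m-1)(1+\tau)} .
\]
Bounding this convex function by its chord and using Eq.~\eqref{loss}, we obtain
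\begin{equation}
\sigma_m(R)-U\leq s^2Z\left[\frac{\theta}{(m-1)\tau}-\frac{m\tau}2\right]. \label{balance}
\end{equation}

If $m\geq2$, then $m(m-1)\tau^2\geq m^2\tau^2/2\geq2(m\tau-1)=2\theta$. The bracket is non-positive, and $U\geq\sigma_m(R)\geq\sigma_n(R)$.

If $m<2$, we use $R>1$ and Eq.~\eqref{Zmax} to get $\theta>1-1/m$, that is, $m\tau>2-1/m$. Since $\theta<(m-1)\tau$, the bracket is less than $1-m\tau/2<1/(2m)$. Also $s^2Z<s^2Z_1=\tau/(1+\tau)<1/2$. Hence $\sigma_m(R)-U<1/(4m)$. On the other hand, the $j=1$ term of Eq.~\eqref{sigma}, with $R>1$ and $n\geq4$, gives
\[
\sigma_m(R)-\sigma_n(R)\geq\frac23\Big(\frac1{m^2}-\frac1{16}\Big)=\frac1{4m}+\frac{(2-m)(8+m)}{24m^2}>\frac1{4m}.
\]
So $U>\sigma_n(R)$ in this case too, and Eq.~\eqref{key} is proved.

\section{Growth to the Degenerate State}\label{AppB}

We prove Eq.~\eqref{competitor}. Let $X$ and $Y$ have the same angles $\alpha_i$, and put $d=\eta_X-\eta_Y>0$ and $\ell=\ln(S_Y/S_X)$. By Eq.~\eqref{static},
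\begin{equation}
\frac1{h(x_0)}=\frac{e^\ell}{B},\qquad B=\cosh\frac\ell n+n\sinh\frac\ell n. \label{B}
\end{equation}
Define
\[
w_i=\frac{1-\cos\alpha_i}2,\qquad\gamma_i(\eta)=\frac{s(1+\cos\alpha_i)}{v_i}=1-\frac{e^{-\eta}}{v_i}\in(0,1),\qquad d_i(\delta)=\int_{\eta_Y}^{\eta_Y+\delta}\gamma_i\,d\eta .
\]
Then $n=m+2\sum_iw_i$ and $U'=m+2\sum_iw_i\gamma_i$. Integrating the latter gives $\ell=md+2\sum_iw_id_i(d)$. So $\ell/n$ is a weighted average of $d$ and the numbers $d_i(d)\leq d$. Monotonicity of $\cosh$ and convexity of $\sinh$ give
\begin{equation}
B\leq\cosh d+m\sinh d+2\sum_iw_i\sinh d_i(d). \label{B1}
\end{equation}

To estimate the last sum, put $\hat m=\coth\eta_Y>1$ and
\[
A(\delta)=\frac{\sinh(\eta_Y+\delta)}{\sinh\eta_Y}=\cosh\delta+\hat m\sinh\delta .
\]
Primes on $A$ and $d_i$ denote $d/d\delta$. We have
\[
\gamma_i(\eta_Y+\delta)=\gamma_i(\eta_Y)\,A(\delta)\,\frac{v_i(\eta_Y)}{v_i(\eta_Y+\delta)},\qquad
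\frac{d}{d\delta}\big(d_i-\ln v_i\big)=-(1-\gamma_i)\cos\alpha_i\leq1 .
\]
It follows that $(\sinh d_i)'\leq\gamma_ie^{d_i}\leq\gamma_i(\eta_Y)Ae^\delta$. Moreover,
\[
(A^2-A)'-\hat mAe^\delta=A(e^\delta-1)+(\hat m-1)e^{-\delta}(A-1)\geq0 .
\]
Integrating from $0$ to $d$, and writing $A=A(d)$ from now on, we obtain
\begin{equation}
\sinh d_i(d)\leq\gamma_i(\eta_Y)\,\frac{A(A-1)}{\hat m}. \label{B2}
\end{equation}

\paragraph{Kerr-dS.} Here $\hat m=m$, and $\Omega_X=A\,\Omega_Y$. Let
\[
\mu=\frac{\Omega_Y\cdot J_Y}{H_Y}=\frac2m\sum_iw_i\gamma_i(\eta_Y)\geq0 .
\]
Equations~\eqref{B1} and \eqref{B2} give $B\leq A[1+\mu(A-1)]$. From Eq.~\eqref{nice}, $H_Y/H_X=e^\ell/A$ and $H_X(Y)=H_Y[1-\mu(A-1)]$. Therefore
\begin{equation}
\frac{H_X(Y)}{H_X}=e^\ell\,\frac{1-\mu(A-1)}{A}\leq\frac{e^\ell}{A[1+\mu(A-1)]}\leq\frac{e^\ell}B , \label{B3}
\end{equation}
which is Eq.~\eqref{competitor}.

\paragraph{Kerr-Newman-dS.} Take $Y$ to have the same $\alpha$ and $\Phi$ as $X$, and put $H_X(Y)=M_Y-\Omega_XJ_Y-\Phi Q_Y$. By Eq.~\eqref{KNq}, $4\pi T=(m-1-\phi)e^\eta-(m+1)e^{-\eta}$. This is negative at $\eta=0$ and positive at $\eta_X$, so it has a zero $\eta_Y\in(0,\eta_X)$. At this zero, $\phi e^\eta/2=ms-c\geq0$, and hence $\hat m\leq m$.

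Since $\partial_\eta^2f=f$, we have $f(\eta_X)/f(\eta_Y)=\tilde A\equiv\cosh d+\tilde m\sinh d$, where
\[
\tilde m=\partial_\eta\ln f\big|_Y=\frac{2\hat m-m}{\hat m-m+1}.
\]
The denominator is positive, and
\[
\tilde m-\hat m=\frac{(m-\hat m)(\hat m-1)}{\hat m-m+1}\geq0,\qquad m-\tilde m=\frac{(2-m)(m-\hat m)}{\hat m-m+1}\geq0 .
\]
In particular $\tilde A\geq A$.

Let $\mu=\Omega_YJ_Y/H_Y$. Apply $dH=TdS-Jd\Omega-Qd\Phi$ at $Y$, where $T=0$, varying only $\eta$. This gives
\[
\hat m\mu=U'(\eta_Y)-\tilde m=m-\tilde m+2w_1\gamma_1(\eta_Y).
\]
Using Eqs.~\eqref{B1} and \eqref{B2} together with $\sinh d\leq A(A-1)/\hat m$, we find
\[
B\leq\tilde A+(m-\tilde m)\sinh d+2w_1\sinh d_1(d)\leq\tilde A+\mu A(A-1)\leq\tilde A\,[1+\mu(A-1)].
\]
Now $H_X(Y)/H_X=e^\ell[1-\mu(A-1)]/\tilde A$, and Eq.~\eqref{competitor} follows as in Eq.~\eqref{B3}.

\section{The Triple Point in Four Dimensions}\label{AppC}

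For $n=2$ and $\nu=1/\epsilon$, Eq.~\eqref{chord} states that
\[
W_\nu(x)=\ln(1+\nu x^2)-\tfrac12(3x-x^3)\ln(1+\nu)
\]
is positive. We have $W_{52}(0.31)\approx1.7913-1.7870>0$, so $\epsilon_T>1/52$.

The function $W_{51}$ vanishes at $x=0$ and $x=1$. It is a negative multiple of the static $\G$ at $\bar T=M_\N/S_\R(S_\N)$, so it has at most one interior local maximum. Its derivative is
\[
W_{51}'(x)=\frac{102x}{1+51x^2}-\tfrac32(1-x^2)\ln52 ,
\]
with $W_{51}'(0.31)\approx5.3583-5.3573>0$ and $W_{51}'(0.32)\approx5.2456-5.3200<0$. The local maximum therefore lies in $(0.31,0.32)$.

Both $102x/(1+51x^2)$ and $1-x^2$ decrease on this interval, so $W_{51}'<5.3584-5.3199<0.04$ there. Since $W_{51}(0.31)\approx1.7751-1.7785<-0.003$, the local maximum is negative. Hence $W_{51}<0$ on $(0,1)$, and $\epsilon_T<1/51$. This proves Eq.~\eqref{numT}.

\begin{thebibliography}{99}

\bibitem{Riess} A.~G.~Riess et al., Astron.\ J.\ \textbf{116}, 1009 (1998).

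\bibitem{Perlmutter} S.~Perlmutter et al., Astrophys.\ J.\ \textbf{517}, 565 (1999).

\bibitem{Dolan} B.~P.~Dolan, ``Thermodynamic stability of asymptotically anti-de Sitter rotating black holes in higher dimensions,'' arXiv:1403.1507.

\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ \textbf{87}, 577 (1983).

\bibitem{BiroVan} T.~S.~Bir\'o and P.~V\'an, Phys.\ Rev.\ E \textbf{83}, 061147 (2011).

\bibitem{BiroCzinner} T.~S.~Bir\'o and V.~G.~Czinner, Phys.\ Lett.\ B \textbf{726}, 861 (2013).

\bibitem{CI1} V.~G.~Czinner and H.~Iguchi, Phys.\ Lett.\ B \textbf{752}, 306 (2016).

\bibitem{CI2} V.~G.~Czinner and H.~Iguchi, Eur.\ Phys.\ J.\ C \textbf{77}, 892 (2017), arXiv:1702.05341.

\bibitem{Promsiri} C.~Promsiri, E.~Hirunsirisawat and W.~Liewrian, Phys.\ Rev.\ D \textbf{102}, 064014 (2020).

\bibitem{KN} ``Nonextensive entropies impact onto thermodynamics and phase structure of Kerr-Newman black holes,'' arXiv:2312.13407.

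\bibitem{Higher} ``On R\'enyi universality formula of charged flat black holes from Hawking-Page phase transition,'' arXiv:2209.08195.

\bibitem{Tannukij} L.~Tannukij, P.~Wongjun, E.~Hirunsirisawat, T.~Deesuwan and C.~Promsiri, Eur.\ Phys.\ J.\ Plus \textbf{135}, 500 (2020), arXiv:2002.00377.

\bibitem{Nakarachinda} R.~Nakarachinda, E.~Hirunsirisawat, L.~Tannukij and P.~Wongjun, Phys.\ Rev.\ D \textbf{104}, 064003 (2021), arXiv:2106.02838.

\bibitem{dRGT} ``Thermodynamics of asymptotically de Sitter black hole in dRGT massive gravity from R\'enyi entropy,'' Eur.\ Phys.\ J.\ C \textbf{82}, 1174 (2022), arXiv:2208.14770.

\bibitem{Anusonthi} T.~Anusonthi, P.~Wongjun and R.~Nakarachinda, ``Thermodynamic stability of Schwarzschild-de Sitter black holes with R\'enyi entropy,'' arXiv:2501.04378.

\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, J.\ Geom.\ Phys.\ \textbf{53}, 49 (2005), arXiv:hep-th/0404008.

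\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class.\ Quantum Grav.\ \textbf{22}, 1503 (2005), arXiv:hep-th/0408217.

\bibitem{DKKMT} B.~P.~Dolan, D.~Kastor, D.~Kubiz\v{n}\'ak, R.~B.~Mann and J.~Traschen, Phys.\ Rev.\ D \textbf{87}, 104017 (2013), arXiv:1301.5926.

\bibitem{Myung} Y.~S.~Myung, ``Thermodynamics of Schwarzschild-de Sitter black hole: thermal stability of Nariai black hole,'' arXiv:0712.3315.

\bibitem{BJ} B.~Banihashemi and T.~Jacobson, ``Thermodynamic ensembles with cosmological horizons,'' arXiv:2204.05324.

\bibitem{LZ} J.~P.~S.~Lemos and O.~B.~Zaslavskii, ``Hot spaces with positive cosmological constant in the canonical ensemble: de Sitter solution, Schwarzschild-de Sitter black hole, and Nariai universe,'' arXiv:2402.05166.

\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, Class.\ Quantum Grav.\ \textbf{17}, 399 (2000), arXiv:hep-th/9908022.

\bibitem{EM} R.~Emparan and R.~C.~Myers, JHEP \textbf{09}, 025 (2003), arXiv:hep-th/0308056.

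\end{thebibliography}

\end{document}
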